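\documentclass[10pt]{amsart}
\calclayout
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cAW}{\mathcal{AW}}
\newcommand{\cCW}{\mathcal{CW}}
\newcommand{\cKR}{\mathcal{KR}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}

\title[Copula Estimation via Residuals]{Copula Estimation via Residuals: A Short Proof of the $N^{-1/3}$-Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The empirical checkerboard copula is a standard input for estimators of dependence measures that are built from conditional distributions. Ansari and Wiesel showed that, if these distributions vary in a Lipschitz way, it converges at rate $N^{-1/3}$ in the $d_1$-metric and in the Knothe--Rosenblatt, adapted and conditional Wasserstein distances.\\
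We give a short proof of their theorem. We write the estimation error as an average of residuals, one per observation, and evaluate each residual at the observation instead of at its binned ranks. The only probabilistic estimate needed is the variance of a weighted sum of independent Bernoulli variables. The proof gives explicit constants for all sample sizes and resolutions. It also covers the adapted copula estimator, and it extends to all stochastically monotone copulas.
\end{abstract}

\maketitle

\section{Introduction and main results}

Many dependence measures in current use describe how the conditional law of $Y$ given $X=x$ changes with $x$. Examples are Chatterjee's rank correlation \cite{Chatterjee}, Trutschnig's $\zeta_1$ \cite{Trutschnig} and the rearranged dependence measures of \cite{SDS}. For continuous marginals, all of them are functionals of the partial derivative $\partial_1C$ of the copula of $(X,Y)$. A copula estimator that is to be plugged into them should therefore be accurate in the metric
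\begin{align*}
d_1(C,\tilde C):=\int_0^1\!\int_0^1\big|\partial_1C(u,v)-\partial_1\tilde C(u,v)\big|\,\de u\,\de v .
\end{align*}
The usual candidate is the checkerboard estimator $\hat C_N^\#$, a histogram of the normalized ranks of $N$ observations on an $n\times n$ grid. Its speed of convergence was left open in \cite{SDS} and was determined by Ansari and Wiesel \cite[Theorem 4.7]{AW}. This note gives a simpler proof of their result.

\subsection{Rates of convergence for the checkerboard estimator}

Suppose that the conditional laws of the copula $C$ are $L$-Lipschitz in the Wasserstein distance, and let $n=\lfloor N^{1/3}\rfloor$. Our main contribution is a proof, about one page long, of
\begin{align*}
\E\big[d_1(\hat C_N^\#,C)\big]\le 5(1+L)\,N^{-1/3}
\end{align*}
and of the same bound for the three transport distances considered in \cite{AW}; see Theorem \ref{thm:main}.

The difficulty is that ranks are dependent. We deal with it by means of the \emph{residual}
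\begin{align*}
r_t(x,y):=\1_{\{y\le t\}}-\partial_1C(x,t).
\end{align*}
The error of the estimated conditional distribution function is a weighted average of residuals, evaluated near the normalized ranks. With values in $L^1(\de t)$, the residual is a Lipschitz function of the pair $(x,y)$. We may therefore leave the weights as they are and move every residual back to its observation, in both coordinates at once. There the residuals are conditionally independent and centered, and a variance computation ends the proof.

For comparison, the proof in \cite{AW} first passes to a discrete estimator, using the argument of \cite[Theorem 4.2]{AW}. It then orders the sample, disintegrates, and inserts two more intermediate laws on each bin. The three resulting distances are treated by three different tools: convexity of the Wasserstein distance together with the rate of the empirical first marginal, a conditional variance bound, and the Dvoretzky--Kiefer--Wolfowitz inequality. The sources of error are the same here, and we keep the conditional variance bound. All the other steps are replaced by the one substitution above. After it, the two coordinates contribute the same quantity, the mean distance between an observation and its normalized rank, which is bounded by a binomial standard deviation.

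\subsection{Rates of convergence in other settings}

The substitution does not depend on how the weights were obtained. As a second contribution, we use it in Theorem \ref{thm:adapted} to recover the rates of \cite[Theorem 4.2 and Corollary 4.4]{AW} for the adapted empirical measure and its copula. In \cite{AW} these are derived by adapting the proofs of \cite{BBBW}, which we do not need. As a third contribution, Corollary \ref{cor:bv} weakens the Lipschitz condition to bounded variation. In particular,
\begin{align*}
\E\big[d_1(\hat C_N^\#,C)\big]\le 10\,N^{-1/3}
\end{align*}
for every stochastically increasing or decreasing copula $C$. We do not revisit the continuity and almost sure consistency results of \cite{AW}, or the passage from copulas to dependence measures in Sections 5 and 6 of that paper.

\subsection{Literature review}
\textbf{Checkerboard estimators:} Consistency in $d_1$ is studied in \cite{JGT,SDS}. A common route to it uses that the conditional distribution functions of two $n$-checkerboard approximations differ by at most $2n$ times the uniform distance of the copulas; see e.g.\ \cite[Section 2.1]{ST}. This leads to a stochastic error of order $n/\sqrt N$, and so only to the rate $N^{-1/4}$. To our knowledge, \cite{AW} contains the only earlier proof of the rate $N^{-1/3}$. Siburg \cite[Section 7.2]{Siburg} applies that result and shows that its rate cannot be improved. Writing a smoothed empirical copula as an average of products, as we do in \eqref{eq:density}, is standard; see e.g.\ \cite{SST}.\\
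\textbf{Nonparametric regression:} Conditioning on the covariates in a local average is a classical device \cite{Stone}. Dombry, Modeste and Pic \cite[Proposition 1]{DMP} use it for a bias--variance bound in Wasserstein distance, and our Proposition \ref{prop:residual} is a variant of their bound. It lets the responses be displaced in a way that depends on the whole sample, as ranks require. It also integrates against the estimator's own first marginal, which removes all random denominators.\\
\textbf{Optimal transport:} The adapted empirical measure is due to \cite{BBBW}, the Knothe--Rosenblatt distance is studied in \cite{BPP}, and the conditional Wasserstein distance was introduced in \cite{AW}. We use only their definitions.

\subsection{Structure of the paper}
Section \ref{sec:prelim} defines the distances and the estimator. Section \ref{sec:estimation} contains the whole proof of the main theorem. The adapted estimator and kernels of bounded variation are the subject of Section \ref{sec:extensions}, which uses one deterministic lemma proved in the appendix.

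\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}
We follow the notation of \cite{AW}. Thus $\cP(\mathcal X)$ denotes the Borel probability measures on $\mathcal X$, and $\cP_c(\mathcal X)$, for $\mathcal X\subseteq\R^2$, those with a continuous distribution function. A bivariate law $\pi$ has marginals $\pi_1,\pi_2$ and conditional laws $\pi_x$ of the second coordinate given the first. A univariate law $\nu$ has distribution function $F_\nu$ and quantile function $F_\nu^{-1}$. We write $\cU$ for the uniform law on $[0,1]$, $\lambda$ for Lebesgue measure, and $S_i^n:=(\frac{i-1}n,\frac in]$. Integrals without limits are over $[0,1]$.

If $B_1,\dots,B_N$ are independent Bernoulli variables and $w_1,\dots,w_N\in\R$, then
\begin{align}\label{eq:var}
\E\Big[\Big(\sum_{l=1}^N w_l\,(B_l-\E[B_l])\Big)^2\Big]\le\frac14\sum_{l=1}^Nw_l^2 ,
\end{align}
because variances add and each $B_l$ has variance at most $1/4$.

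\subsection{Optimal transport}
Let $\Pi(\nu,\tilde\nu)$ be the set of couplings of $\nu,\tilde\nu\in\cP([0,1])$. The Wasserstein distance has the classical representations
\begin{align}\label{eq:W}
\cW(\nu,\tilde\nu):=\inf_{\gamma\in\Pi(\nu,\tilde\nu)}\int|y-\tilde y|\,\gamma(\de y,\de\tilde y)=\int\big|F_\nu^{-1}-F_{\tilde\nu}^{-1}\big|\,\de u=\int\big|F_\nu-F_{\tilde\nu}\big|\,\de t;
\end{align}
see \cite[Theorem 2.18 and Remark 2.19]{Villani}. A law $\pi\in\cP([0,1]^2)$ has \emph{$L$-Lipschitz kernels} if some version of $(\pi_x)$ satisfies $\cW(\pi_x,\pi_{\tilde x})\le L|x-\tilde x|$ for all $x,\tilde x\in[0,1]$. We then always work with that version.

For $\mu,\pi\in\cP([0,1]^2)$, the conditional Wasserstein, adapted Wasserstein and Knothe--Rosenblatt distances are
\begin{align*}
\cCW(\mu,\pi)&:=\inf_{\gamma\in\Pi(\mu_1,\pi_1)}\int\cW(\mu_x,\pi_{\tilde x})\,\gamma(\de x,\de\tilde x),\\
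\cAW(\mu,\pi)&:=\inf_{\gamma\in\Pi(\mu_1,\pi_1)}\int\big[|x-\tilde x|+\cW(\mu_x,\pi_{\tilde x})\big]\,\gamma(\de x,\de\tilde x),\\
\cKR(\mu,\pi)&:=\int\Big[\big|F_{\mu_1}^{-1}(u)-F_{\pi_1}^{-1}(u)\big|+\cW\big(\mu_{F_{\mu_1}^{-1}(u)},\pi_{F_{\pi_1}^{-1}(u)}\big)\Big]\,\de u .
\end{align*}
Since the quantile coupling is one admissible $\gamma$, we have $\cCW\le\cAW\le\cKR$.

\subsection{Copulas and the checkerboard estimator}
For $(X,Y)\sim\pi\in\cP_c(\R^2)$, let $\bar\pi$ be the law of $(F_{\pi_1}(X),F_{\pi_2}(Y))$. Its marginals are uniform and its distribution function is the copula $C_\pi$. If $\mu$ and $\pi$ both have marginals $\cU$, then $\partial_1C_\pi(u,v)=\pi_u([0,v])$ almost everywhere, and likewise for $\mu$. In that case \eqref{eq:W} gives
\begin{align}\label{eq:chain}
\cCW(\mu,\pi)\le\cAW(\mu,\pi)\le\cKR(\mu,\pi)=\int\cW(\mu_u,\pi_u)\,\de u=d_1(C_\mu,C_\pi).
\end{align}

Let $(X_l,Y_l)_{l=1}^N$ be i.i.d.\ with law $\pi\in\cP_c(\R^2)$, and fix an integer $1\le n\le N$. Write $R_l$ and $R_l'$ for the ranks of $X_l$ and $Y_l$; almost surely there are no ties. Spread mass $1/N$ uniformly over each square $S^N_{R_l}\times S^N_{R_l'}$, and then average the resulting density over each square $S_i^n\times S_j^n$. This defines the \emph{empirical checkerboard measure} $\hat\pi_c^{N,\#}$, whose distribution function is the \emph{checkerboard estimator} $\hat C_N^\#$. In \cite{AW} it is considered for $N=n^3$. The averaging acts on each coordinate separately, so $\hat\pi_c^{N,\#}$ has density
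\begin{align}\label{eq:density}
\frac1N\sum_{l=1}^Nh_{R_l}(u)\,h_{R_l'}(v),\qquad\text{where}\quad h_k(u):=nN\,\lambda(S_i^n\cap S_k^N)\quad\text{for }u\in S_i^n .
\end{align}
Each $h_k$ is a probability density, and
\begin{align}\label{eq:h}
h_k\le n,\qquad h_k=0\ \text{ outside }\ \Big(\frac{k-1}N-\frac1n,\ \frac kN+\frac1n\Big),\qquad\frac1N\sum_{k=1}^Nh_k=1 .
\end{align}
By the last identity, $\hat\pi_c^{N,\#}$ has marginals $\cU$.

\section{Estimation}\label{sec:estimation}

\subsection{A preliminary estimate}
We first bound the error of any estimator that spreads each observation according to a product density.

\begin{proposition}\label{prop:residual}
Let $(X_l,Y_l)_{l=1}^N$ be i.i.d.\ with law $\pi\in\cP([0,1]^2)$, and fix a version of $(\pi_x)$. Let $a_l,b_l$ be probability densities on $[0,1]$ that depend measurably on the sample. Assume that $a_l\le n$ and that $a_l$ depends on $X_1,\dots,X_N$ only. Then the measure $\mu$ with density $\frac1N\sum_la_l(x)b_l(y)$ satisfies
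\begin{align*}
\E\Big[\int\cW(\mu_x,\pi_x)\,\mu_1(\de x)\Big]\le\frac12\sqrt{\frac nN}+\frac1N\sum_{l=1}^N\E[D_l],
\end{align*}
where $D_l:=\int\cW(\pi_x,\pi_{X_l})\,a_l(x)\,\de x+\int|y-Y_l|\,b_l(y)\,\de y$.
\end{proposition}

\begin{proof}
Put $r_t(x,y):=\1_{\{y\le t\}}-\pi_x([0,t])$. Then $\int r_t(x,y)\,\mu_x(\de y)=F_{\mu_x}(t)-F_{\pi_x}(t)$, so by \eqref{eq:W}
\begin{align*}
\int\cW(\mu_x,\pi_x)\,\mu_1(\de x)=\iint\Big|\frac1N\sum_{l=1}^Na_l(x)\int r_t(x,y)\,b_l(y)\,\de y\Big|\,\de x\,\de t .
\end{align*}
In the $l$-th summand, replace $r_t(x,y)$ by $r_t(X_l,Y_l)$. Again by \eqref{eq:W},
\begin{align*}
\int\big|r_t(x,y)-r_t(X_l,Y_l)\big|\,\de t\le\cW(\pi_x,\pi_{X_l})+|y-Y_l| ,
\end{align*}
so the replacement changes the double integral by at most $\frac1N\sum_lD_l$. What remains is $\iint|Z|\,\de x\,\de t$ with $Z(x,t):=\frac1N\sum_la_l(x)\,r_t(X_l,Y_l)$. Given $X_1,\dots,X_N$, the weights $a_l(x)$ are constants, and the $\1_{\{Y_l\le t\}}$ are independent with means $\pi_{X_l}([0,t])$. The Cauchy--Schwarz inequality, \eqref{eq:var} and $\int a_l^2\,\de x\le n$ now yield
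\[
\Big(\E\iint|Z|\,\de x\,\de t\Big)^2\le\iint\E[Z^2]\,\de x\,\de t\le\frac1{4N^2}\sum_{l=1}^N\E\int a_l^2\,\de x\le\frac n{4N}.\qedhere
\]
\end{proof}

\subsection{Rates for the checkerboard estimator}
The case $N=n^3$ of the next result contains \cite[Theorem 4.7]{AW}.

\begin{theorem}\label{thm:main}
Let $\pi\in\cP_c(\R^2)$ and suppose that $\bar\pi$ has $L$-Lipschitz kernels. For all $1\le n\le N$,
\begin{align*}
\E\big[\cCW(\hat\pi_c^{N,\#},\bar\pi)\big]\le\E\big[\cAW(\hat\pi_c^{N,\#},\bar\pi)\big]\le\E\big[\cKR(\hat\pi_c^{N,\#},\bar\pi)\big]=\E\big[d_1(\hat C_N^\#,C_\pi)\big]\le\varepsilon_{N,n}(L),
\end{align*}
where
\begin{align*}
\varepsilon_{N,n}(L):=\frac12\sqrt{\frac nN}+(1+L)\Big(\frac2n+\frac1{2\sqrt N}\Big).
\end{align*}
For $n=\lfloor N^{1/3}\rfloor$ we have $\varepsilon_{N,n}(L)\le5(1+L)N^{-1/3}$.
\end{theorem}

\begin{proof}
Applying $F_{\pi_1}$ and $F_{\pi_2}$ to the observations almost surely preserves their ranks, so we may assume that $\pi=\bar\pi$. By \eqref{eq:density} and \eqref{eq:h}, Proposition \ref{prop:residual} applies to $\mu=\hat\pi_c^{N,\#}$ with $a_l=h_{R_l}$ and $b_l=h_{R_l'}$. In view of \eqref{eq:chain} and $\cW(\pi_x,\pi_{X_l})\le L|x-X_l|$, it is enough to show that
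\begin{align}\label{eq:rank}
\E\int|x-X_l|\,h_{R_l}(x)\,\de x\le\frac2n+\frac1{2\sqrt N}.
\end{align}
Indeed, \eqref{eq:rank} concerns only an i.i.d.\ uniform sample, so it holds for $(Y_l,R_l')$ as well.

The point $z_l:=(R_l-1+X_l)/N$ lies between $(R_l-1)/N$ and $R_l/N$. By \eqref{eq:h}, we have $|x-z_l|\le1/n+1/N\le2/n$ wherever $h_{R_l}(x)>0$. Moreover,
\begin{align*}
z_l-X_l=\frac1N\sum_{k\ne l}\big(\1_{\{X_k\le X_l\}}-X_l\big),
\end{align*}
and \eqref{eq:var}, applied conditionally on $X_l$, gives $\E|z_l-X_l|\le1/(2\sqrt N)$. This proves \eqref{eq:rank}. The last assertion follows from $N^{1/3}/2\le\lfloor N^{1/3}\rfloor\le N^{1/3}$.
\end{proof}

\section{Extensions}\label{sec:extensions}

Nothing in this section is needed for Theorem \ref{thm:main}. We write $F_N$ for the empirical distribution function of $X_1,\dots,X_N$. By \eqref{eq:var},
\begin{align}\label{eq:ecdf}
\E\big|F_N(s)-F_{\pi_1}(s)\big|\le\frac1{2\sqrt N}\qquad\text{for every }s.
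\end{align}

\subsection{Rates for the adapted copula estimator}
Let $\pi\in\cP_c([0,1]^2)$. The \emph{continuous adapted empirical measure} $\hat\pi_c^N$ of \cite{AW} spreads the mass $1/N$ of each observation uniformly over the square $S_i^n\times S_j^n$ that contains it. Its copula $\hat C_N$ is the \emph{adapted copula estimator}.

\begin{theorem}\label{thm:adapted}
If $\pi\in\cP_c([0,1]^2)$ has $L$-Lipschitz kernels, then $\E[\cKR(\hat\pi_c^N,\pi)]\le\varepsilon_{N,n}(L)$. If in addition $F_{\pi_2}$ is $M$-Lipschitz, then $\E[d_1(\hat C_N,C_\pi)]\le2M\varepsilon_{N,n}(L)$.
\end{theorem}

\begin{proof}
Write $\mu=\hat\pi_c^N$. Inserting $\pi_{F_{\mu_1}^{-1}(u)}$ into the definition of $\cKR$ and using \eqref{eq:W}, we get
\begin{align}\label{eq:KRsplit}
\cKR(\mu,\pi)\le(1+L)\,\cW(\mu_1,\pi_1)+\int\cW(\mu_x,\pi_x)\,\mu_1(\de x).
\end{align}
The law $\mu_1$ arises from the empirical law of the $X_l$ by moving mass a distance of at most $1/n$. Hence $\E[\cW(\mu_1,\pi_1)]\le1/n+1/(2\sqrt N)$ by \eqref{eq:W} and \eqref{eq:ecdf}. For the last term in \eqref{eq:KRsplit}, apply Proposition \ref{prop:residual} with the uniform densities on the grid intervals containing $X_l$ and $Y_l$, for which $D_l\le(1+L)/n$. The two bounds add up to $\varepsilon_{N,n}(L)$. The second claim follows from Lemma \ref{lem:copula}.
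\end{proof}

\begin{remark}
If $n$ does not divide $N$, one may prefer to assign each pair $(R_l/N,R_l'/N)$ entirely to the square that contains it. The resulting histogram $\mu$ no longer has uniform marginals, but $\cW(\mu_1,\cU)\le2/n$, and its factors still have the first two properties in \eqref{eq:h}. Under the assumption of Theorem \ref{thm:main}, the proof of that theorem, \eqref{eq:KRsplit} and Lemma \ref{lem:copula} therefore give the rate $N^{-1/3}$ for $\cKR(\mu,\bar\pi)$ and $d_1(C_\mu,C_\pi)$ when $n=\lfloor N^{1/3}\rfloor$.
\end{remark}

\subsection{Kernels of bounded variation}
A law is \emph{stochastically increasing} (\emph{decreasing}) if, for some version of its kernel, $x\mapsto F_{\pi_x}(t)$ is nonincreasing (nondecreasing) for every $t$.

\begin{corollary}\label{cor:bv}
The conclusion of Theorem \ref{thm:main} holds whenever there is a nondecreasing function $g\colon(0,1)\to[0,L]$ such that
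\begin{align*}
\cW(\bar\pi_u,\bar\pi_{\tilde u})\le|g(u)-g(\tilde u)|\qquad\text{for all }u,\tilde u\in(0,1).
\end{align*}
In particular, it holds with $L=1$ if $\bar\pi$ is stochastically increasing or decreasing.
\end{corollary}

\begin{proof}
Assume again that $\pi=\bar\pi$. The term of $D_l$ involving $b_l$ is still covered by \eqref{eq:rank}, so we only need
\begin{align}\label{eq:bv}
\frac1N\sum_{l=1}^N\E\int|g(x)-g(X_l)|\,h_{R_l}(x)\,\de x\le L\Big(\frac2n+\frac1{2\sqrt N}\Big).
\end{align}
We have $g=\int_0^L\1_{\{g>t\}}\,\de t$, and each set $\{g>t\}$ is an interval $(s,1)$ up to one point. It thus suffices to prove \eqref{eq:bv} for $g=\1_{(s,1)}$ and $L=1$. If $X_l\le s$, then $R_l/N\le F_N(s)$, and if $X_l>s$, then $(R_l-1)/N\ge F_N(s)$. By \eqref{eq:h}, every integrand in \eqref{eq:bv} therefore vanishes outside
\begin{align*}
\big(s,\,F_N(s)+\tfrac1n\big)\cup\big(F_N(s)-\tfrac1n,\,s\big],
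\end{align*}
a set of length at most $|F_N(s)-s|+2/n$. Since $\frac1N\sum_lh_{R_l}=1$, inequality \eqref{eq:bv} follows from \eqref{eq:ecdf}.

In the stochastically monotone case, $F_{\pi_u}-F_{\pi_{\tilde u}}$ does not change sign. By \eqref{eq:W} we then have $\cW(\pi_u,\pi_{\tilde u})=|m(u)-m(\tilde u)|$, where $m(u)\in[0,1]$ is the mean of $\pi_u$. Take $g=m$ or $g=1-m$.
\end{proof}

\begin{example}
The Gaussian copula with parameter $0<|\rho|<1$ is stochastically monotone, so Corollary \ref{cor:bv} applies. It does not have Lipschitz kernels. Indeed, its conditional mean is $m(u)=\Phi(\kappa\,\Phi^{-1}(u))$, where $\Phi$ is the standard normal distribution function and $\kappa=\rho/\sqrt{2-\rho^2}$, and the derivative $m'(u)=\kappa\exp\big((1-\kappa^2)\Phi^{-1}(u)^2/2\big)$ is unbounded.
\end{example}

\appendix
\section{An auxiliary result}

The following lemma is used only in Section \ref{sec:extensions}. It takes the place of \cite[Lemma A.4]{AW} and of the uniform estimate on the second marginal that accompanies it there. The monotonicity used in its proof also underlies the observation in \cite{Trutschnig} that $v\mapsto\int|\partial_1C(u,v)-\partial_1\tilde C(u,v)|\,\de u$ is Lipschitz.

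\begin{lemma}\label{lem:copula}
If $\mu,\pi\in\cP_c([0,1]^2)$ and $F_{\pi_2}$ is $M$-Lipschitz, then $d_1(C_\mu,C_\pi)\le2M\,\cKR(\mu,\pi)$.
\end{lemma}

\begin{proof}
For $\nu\in\{\mu,\pi\}$ put $k_\nu(u,y):=\nu_{F_{\nu_1}^{-1}(u)}([0,y])$. Since the marginals are continuous,
\begin{align*}
C_\nu\big(u,F_{\nu_2}(y)\big)=\nu\big([0,F_{\nu_1}^{-1}(u)]\times[0,y]\big)=\int_0^uk_\nu(s,y)\,\de s .
\end{align*}
Fix $y$, let $v:=F_{\pi_2}(y)$, and choose $\tilde y$ with $F_{\mu_2}(\tilde y)=v$. Then $\partial_1C_\pi(\cdot,v)=k_\pi(\cdot,y)$ and $\partial_1C_\mu(\cdot,v)=k_\mu(\cdot,\tilde y)$ almost everywhere, and both functions have integral $v$. As $k_\mu$ is nondecreasing in its second argument, $k_\mu(\cdot,\tilde y)-k_\mu(\cdot,y)$ does not change sign. Hence
\begin{align*}
\int\big|k_\mu(u,\tilde y)-k_\mu(u,y)\big|\,\de u=\Big|v-\int k_\mu(u,y)\,\de u\Big|\le\int\big|k_\pi(u,y)-k_\mu(u,y)\big|\,\de u ,
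\end{align*}
and the triangle inequality gives
\begin{align*}
\int\big|\partial_1C_\mu(u,v)-\partial_1C_\pi(u,v)\big|\,\de u\le2\int\big|k_\mu(u,y)-k_\pi(u,y)\big|\,\de u .
\end{align*}
Now integrate with respect to $\pi_2(\de y)$. Under this measure $v$ is uniform, so the left side becomes $d_1(C_\mu,C_\pi)$. Since $\pi_2(\de y)\le M\,\de y$, the right side is at most $2M\,\cKR(\mu,\pi)$ by \eqref{eq:W}.
\end{proof}

\end{document}
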